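\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{pf}{\par\noindent\textit{Proof:}\ }{\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ltres}{\mathbb{L}^3}
\newcommand{\Ein}{\mathbf{Ein}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\textbf{Invariant Surfaces in $\mathbb{L}^3$ and Solutions of the
Nonlinear Sigma Model with a Conformal Symmetry}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent In its Gauss map formulation, the two-dimensional $O(2,1)$ Nonlinear
Sigma Model has the Willmore surfaces of $\Ltres$ as its solutions. Barros,
Caballero and Ortega determined those with a rotational symmetry. We classify
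the smooth solutions invariant under an arbitrary one-parameter group of
conformal transformations, with no hypothesis on the orbits. Near a non-null
orbit they are given by hyperelliptic integrals of genus at most two. Near a
null orbit they are ruled by light rays or belong to one of four explicit
families. Near a fixed point they are ruled by light rays or totally umbilical.
We also determine the groups for which the four families occur. Among groups of
isometries only the hyperbolic screw motions do, and the mean curvature along
the null orbit is then quantized.
\end{abstract}

\section{Introduction}

A two-dimensional nonlinear sigma model measures the energy of maps from a
surface into a fixed target. For the symmetry $O(2,1)$ the target is a
hyperbolic or a de Sitter plane, and natural fields are the Gauss maps of the
non-degenerate surfaces of Lorentz--Minkowski space $\Ltres$. When the energy is
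varied through surfaces, its critical points are the Willmore surfaces
\cite[Section 3]{BCO}. We call them \emph{solutions}. Their equation is
conformally invariant, so the symmetry group of the problem is the
ten-dimensional group $O(3,2)$.

Barros, Caballero and Ortega \cite{BCO} classified the solutions invariant under
elliptic, hyperbolic or parabolic rotations. They are generated by free elastic
curves, apart from some totally umbilical surfaces. Much of \cite{BCO} deals
with a difficulty that has no Euclidean counterpart: a Lorentzian surface may
contain null orbits, across which pieces of different types are glued. For
hyperbolic rotations it is shown there that only planes and one-sheet
hyperboloids arise in this way.

In Riemannian spaces, more general symmetries are well understood. Equivariant
Willmore tori in $\mathbb S^3$ were found by Ferus and Pedit \cite{FP}, and
Heller \cite{H} treated the constrained problem; see also \cite{BGP,BW,DW}. In
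Lorentzian signature, the conformal theory was developed in \cite{AP,DeW,MW,W}.
Surfaces ruled by light rays, or null scrolls, were studied as solutions in
\cite{BF} and classified in \cite{C,MNP}. We know of no classification of the
solutions with null orbits for groups other than rotations. We consider the
following problem.

\begin{quote}
\textbf{Find all smooth solutions, Riemannian or Lorentzian, that are tangent to
a non-zero conformal Killing field $X$, including those on which $X$ becomes
null or vanishes.}
\end{quote}

Section \ref{regular} treats non-null orbits. The reduced equations are those of
\cite{FP,H} in another signature, and we integrate them directly.

\begin{quote}
\textbf{Near a non-null orbit, the solutions are obtained by quadratures on a
hyperelliptic curve of genus at most two} (Theorem \ref{thmregular}).
\end{quote}

The main part of the paper concerns the other orbits. In Section \ref{null} we
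solve the gluing problem for every $X$. We assume neither analyticity nor that
the null orbits are isolated. Section \ref{fixed} treats the zeros of $X$. The
outcome is as follows (Theorems \ref{gluing} and \ref{thmfixed}).

\begin{quote}
\textbf{Near a point where $X$ is null or zero, an invariant solution is totally
umbilical, or is ruled by light rays, or has one of the four explicit types in
the table. None of the four types contains a zero of $X$.}
\end{quote}

\begin{center}
\begin{tabular}{|l|l|l|l|l|}\hline
\textbf{Type}&\textbf{Field}&\textbf{Null orbits}&\textbf{Regularity}
&\textbf{$X\in\mathfrak{so}(3,2)$}\\ \hline\hline
$\mathbf H_n$, $n\ge0$&$\partial_u-v\partial_v$&Isolated&Analytic&$\tr X^2>0$\\ \hline
$\mathbf E$&$\partial_u+v^2\partial_v$&Isolated&Not analytic&$\tr X^2>0$\\ \hline
$\mathbf R$&$\partial_u+v^2\partial_v$&Isolated&Analytic&$\tr X^2=0$, not nilpotent\\ \hline
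$\mathbf N$&$\partial_u$&All&Analytic&$\tr X^2=0$, not nilpotent\\ \hline
\end{tabular}
\end{center}

In Section \ref{groups} we give a necessary and sufficient condition on $X$ for
one of these types to occur. In Section \ref{isom} we apply it to the isometries
of $\Ltres$. The rigidity found in \cite{BCO} extends to all of them but one
family (Theorem \ref{thmisom}).

\begin{quote}
\textbf{Among the one-parameter groups of isometries of $\Ltres$, only the
hyperbolic screw motions admit solutions of the above types. If the pitch is
$\ell$, the possible values of $|\ell H|$ along the null orbit are exactly
$\frac25,\frac6{13},\frac{12}{25},\dots$ and their limit $\frac12$.}
\end{quote}

That section also corrects two statements of \cite{BCO} about parabolic
rotations. Our classification describes a neighborhood of every point of a
solution. We do not study when the solutions close up.

\section{Preliminaries and Generalities}

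Surfaces are connected, non-degenerate and $C^\infty$. Let $\R^{3,2}$ have
signature $(+,+,+,-,-)$, and let $\Ein$ be its projectivized light cone. It
contains $\Ltres$, as well as de Sitter and anti de Sitter space, as conformal
open subsets. Its light rays are the projectivized totally null planes, and its
conformal Killing fields are the elements of $\mathfrak{so}(3,2)$. Congruence
refers to $O(3,2)$.

We use the frame of \cite{BPP}, adapted to this setting in \cite{MW,W}. On a
Lorentzian surface $M$, let $(u,v)$ be null coordinates. On a Riemannian one,
put $u=z$, $v=\bar z$ for a complex coordinate $z$. Take a lift $Y$ with
$\ip{Y_u}{Y_v}=\eta=\pm1$, where $\eta=1$ in the Riemannian case. Let
$Z=Y_{uv}$ and let $S$ be a unit vector orthogonal to $Y,Y_u,Y_v,Z$. Then
$\varepsilon=\ip SS$ is $1$ in the Lorentzian case and $-1$ in the Riemannian
one. Put $\theta=\varepsilon\eta$. There are functions $a,b,p,q$ such that, with
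$\rho=ab$,
\begin{equation}\label{str}
\begin{aligned}
Y_{uu}&=pY+aS, & Y_{vv}&=qY+\theta bS,\\
S_u&=\theta(a_vY-aY_v), & S_v&=b_uY-bY_u,\\
Z_u&=-\tfrac12\rho_uY-\rho Y_u+pY_v+a_vS,\quad &
Z_v&=-\tfrac12\rho_vY+qY_u-\rho Y_v+\theta b_uS.
\end{aligned}
\end{equation}
Here $\ip ZY=-\eta$ and $\ip ZZ=\eta\rho$. In the Riemannian case $b=-\bar a$
and $q=\bar p$. The surface is a solution if and only if
\begin{equation}\label{W}
a_{vv}=qa,\quad b_{uu}=pb,\quad
2p_v=-a_ub-3ab_u,\quad 2q_u=-ab_v-3a_vb;
\end{equation}
see \cite[Theorem 2.2]{W} and \cite[Section 4]{MW}. The last two equations hold
on every surface. Conversely, (\ref{W}) implies the integrability of
(\ref{str}), so such data determine a solution, locally and up to congruence.

In the Lorentzian case, new coordinates with $\partial_{\tilde u}=f\partial_u$
and $\partial_{\tilde v}=g\partial_v$ give $\tilde\eta=\eta\operatorname{sign}(fg)$ and
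\begin{equation}\label{change}
\tilde a=\frac{|f|^{3/2}}{|g|^{1/2}}\,a,\qquad
\tilde b=\operatorname{sign}(fg)\frac{|g|^{3/2}}{|f|^{1/2}}\,b,\qquad
\tilde p=f^2p-\tfrac12ff''+\tfrac14f'^2,
\end{equation}
and likewise for $q$. Put
\[
Q_1=2aa_{uv}-2a_ua_v+a^3b,\qquad Q_2=2bb_{uv}-2b_ub_v+ab^3 .
\]
Then $\eta Q_1du^4=\ip{S_{uu}}{S_{uu}}du^4$ and $\eta Q_2dv^4$ do not depend on
the coordinates. They are the analogues of Bryant's quartic form \cite{Br}. On a
solution $S_{uv}=-\rho S$, so $Q_1$ depends only on $u$, and $Q_2$ only on $v$.

The Willmore energy density is a multiple of $\rho\,du\,dv$. We call the closure
of $\{\rho\ne0\}$ the \emph{support} of the solution.

\begin{lem}\label{ruled}
On a Riemannian solution that is not totally umbilical, $a$ vanishes to finite
order at every point. On a coordinate rectangle of a Lorentzian solution,
$\rho\equiv0$ if and only if one of the two families of null curves consists of
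light rays.
\end{lem}

\begin{pf}
In the Riemannian case $(a,a_{\bar z})$ solves a linear $\bar\partial$-system.
Locally it is therefore a smooth invertible matrix times a holomorphic vector
\cite{KM}, and the claim follows.

In the Lorentzian case, by (\ref{W}), $a$ either vanishes identically or has
isolated zeros on each $v$-curve. The same holds for $b$ on each $u$-curve.
Hence $ab\equiv0$ forces $a\equiv0$ or $b\equiv0$. Finally, $a\equiv 0$ means
$Y_{uu}=pY$, that is, the $u$-curves are light rays.
\end{pf}

A surface is \emph{$X$-invariant}, for $0\neq X\in\mathfrak{so}(3,2)$, if $X$ is
tangent to it. The induced field $\xi$ on $M$ is conformal, so
$\xi=f(u)\partial_u+g(v)\partial_v$ and
\begin{equation}\label{XY}
XY=fY_u+gY_v-\tfrac12(f'+g')Y,\qquad XS=\xi S .
\end{equation}
The field $\xi$ cannot vanish on an open set. Otherwise $X$ would kill
$Y,Y_u,Y_v,Z$, and a skew map of rank at most one is zero. The flow of $\xi$
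preserves the data, that is,
\begin{equation}\label{inv}
\xi a=\tfrac12(g'-3f')a,\quad \xi b=\tfrac12(f'-3g')b,\quad
\xi p=\tfrac12f'''-2f'p,\quad \xi q=\tfrac12g'''-2g'q .
\end{equation}
Conversely, by uniqueness up to congruence, a field $\xi$ satisfying (\ref{inv})
comes from some $X$. The quartic forms are preserved too, so
\begin{equation}\label{Qconst}
f^4Q_1\quad\text{and}\quad g^4Q_2\quad\text{are constant.}
\end{equation}
A point is \emph{regular} if $fg\ne0$ there, and \emph{singular} otherwise.

Outside its support, an invariant Lorentzian solution is locally swept out by a
curve in the space of light rays that is tangent to the field induced by $X$.
Conversely, every Lorentzian surface swept out in this way is an invariant
solution. Indeed, if $a\equiv 0$, the Codazzi equation
$\theta(a_{vv}-qa)=b_{uu}-pb$ gives (\ref{W}). So only the support remains to be
studied.

\section{Solutions near a non-null orbit}\label{regular}

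Near a regular point there are \emph{adapted} coordinates, in which
$\xi=\partial_u-\partial_v$ in the Lorentzian case and
$\xi=i(\partial_u-\partial_v)$ in the Riemannian one. By (\ref{inv}) the data
depend only on $s=u+v$, and (\ref{W}) becomes
\begin{equation}\label{ode}
a''=qa,\qquad b''=pb,\qquad 2p'=-a'b-3ab',\qquad 2q'=-ab'-3a'b .
\end{equation}
Put $d=p-q$. Then $d'=a'b-ab'$, and differentiation shows that the following are
constant:
\begin{equation}\label{integrals}
\begin{aligned}
c&=p+q+2\rho, & e&=d^2-4a'b'+2(c-\rho)\rho,\\
Q_1&=(c-\rho-d)a^2-2a'^2,\qquad & Q_2&=(c-\rho+d)b^2-2b'^2 .
\end{aligned}
\end{equation}

\begin{thm}\label{thmregular}
Near a regular point, the invariant solutions are exactly the surfaces given by
(\ref{ode}), with real data in the Lorentzian case and with $b=-\bar a$,
$q=\bar p$ in the Riemannian one. Moreover:
\begin{enumerate}
\item The characteristic polynomial of $X$ (of $-iX$ in the Riemannian case) is
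\begin{equation}\label{chi}
\chi(\lambda)=\lambda\big(\lambda^4-2c\lambda^2+e-\theta(Q_1+Q_2)\big).
\end{equation}
\item If $\rho\not\equiv0$, the roots $x_1,x_2$ of $F(x)=x^2+2(\rho-c)x+d^2$ are
distinct except at isolated values of $s$, and
\begin{equation}\label{dub}
(x_1-x_2)^2x_j'^2=R(x_j),\qquad
R(x)=x\big((x^2-2cx+e)^2-4Q_1Q_2\big).
\end{equation}
The data are recovered from $\rho=c-\frac12(x_1+x_2)$, $d^2=x_1x_2$,
$a'/a=(\rho'+d')/(2\rho)$, $b=\rho/a$ and $p+q=c-2\rho$.
\end{enumerate}
\end{thm}

\begin{pf}
The first assertion has already been shown. By (\ref{XY}), $X$ (respectively
$-iX$) acts on the frame as $D=\partial_u-\partial_v$. With
$N=Z+\frac12\rho Y$, the equations (\ref{str}) give
\begin{gather*}
DY=Y_u-Y_v,\quad DY_u=(p+\tfrac\rho2)Y-N+aS,\quad
DY_v=-(q+\tfrac\rho2)Y+N-\theta bS,\\
DN=-(q+\tfrac\rho2)Y_u+(p+\tfrac\rho2)Y_v+(a'-\theta b')S,\quad
DS=(\theta a'-b')Y+bY_u-\theta aY_v .
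\end{gather*}
Expanding $\det(\lambda-D)$ gives (\ref{chi}).

The discriminant of $F$ is $4(2p+\rho)(2q+\rho)$, an analytic function of $s$.
If $2q+\rho\equiv0$, then $a'b\equiv0$ by (\ref{ode}). So $a$ is constant,
$q=0$ and $\rho\equiv 0$, a contradiction. The other factor is treated in the
same way.

Let $x\ne0$ be a root of $F$, so that $c-\rho=(x^2+d^2)/(2x)$. Put
$A=a(x-d)$, $B=b(x+d)$ and $G=x^2-2cx+e$. Then (\ref{integrals}) reads
\[
2xQ_1=A^2-4xa'^2,\qquad 2xQ_2=B^2-4xb'^2,\qquad xG=-(AB+4xa'b').
\]
Hence $R(x)=4(Ab'+Ba')^2=4(\rho'x+dd')^2$. This also holds for a root $x=0$,
since then $d=0$. Differentiating $F(x_j)=0$ gives
$(x_1-x_2)^2x_j'^2=4(\rho'x_j+dd')^2$, which proves (\ref{dub}).
\end{pf}

If one root is constant, (\ref{dub}) is a single quadrature. Otherwise put
$y_1=(x_1-x_2)x_1'$ and $y_2=(x_2-x_1)x_2'$. Then (\ref{dub}) is the Jacobi
inversion problem
\[
\frac{dx_1}{y_1}+\frac{dx_2}{y_2}=0,\qquad
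\frac{x_1\,dx_1}{y_1}+\frac{x_2\,dx_2}{y_2}=ds
\]
on the curve $y^2=R(x)$, which has genus two when $R$ has simple roots. The
choice of variables is classical. Indeed,
$\rho''=2c\rho-3\rho^2+\frac12(d^2-e)$ and $d''=-\rho d$ form an integrable
H\'enon--Heiles system \cite{F}, and $x_1,x_2$ are its parabolic coordinates.

\section{Solutions with a null orbit}\label{null}

In this section $M$ is Lorentzian, so $\theta=\eta$.

\subsection{Solutions with $Q_2=0$}

By (\ref{Qconst}), a null orbit forces one of the quartic forms to vanish on the
nearby regular orbits. The system (\ref{ode}) can then be linearized, as for an
open Toda lattice.

\begin{lem}\label{tau}
Let $(a,b,p,q)$ solve (\ref{ode}) on an interval, with $Q_2=0$ and
$b\not\equiv0$. Then $b$ has no zeros, and $\tau=1/b$ satisfies
\begin{equation}\label{lin}
\tau''''-c\tau''+h\tau=0,\qquad
2\tau'\tau'''-\tau''^2-c\tau'^2+h\tau^2=0
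\end{equation}
for some constant $h$. With $\nu=-\tau'/\tau$, one has
\begin{equation}\label{apq}
a=-2\nu'\tau,\qquad p=\nu'+\nu^2,\qquad q=c+3\nu'-\nu^2 .
\end{equation}
Conversely, each solution of (\ref{lin}) gives in this way, where $\tau\ne0$, a
solution of (\ref{ode}) with $Q_2=0$.
\end{lem}

\begin{pf}
At a zero of $b$ we would have $b'=0$ by (\ref{integrals}), and so $b\equiv0$.
Now $Q_2=b^2(2\nu'+\rho)$ gives the formula for $a$. The equation $b''=pb$ gives
$p$, and the definition of $c$ gives $q$. With these values the last two
equations of (\ref{ode}) hold identically, and $a''=qa$ becomes
\[
\tau\tau''''-2\tau'\tau'''+\tau''^2=c(\tau\tau''-\tau'^2).
\]
Define a function $h$ by the second equation of (\ref{lin}). The last identity
is then the first equation of (\ref{lin}), and differentiating the second gives
$h'=0$. These steps can be reversed.
\end{pf}

We shall need the second equation of (\ref{lin}) in three cases. By
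substitution, it says the following.
\begin{equation}\label{constraint}
\begin{array}{ll}
\tau=A_+e^{\mu s}+A_-e^{-\mu s}+B_+e^{\kappa s}+B_-e^{-\kappa s},\ \ \mu>\kappa>0:
&\mu^2A_+A_-=\kappa^2B_+B_-,\\[1mm]
\tau=A_+e^{\mu s}+A_-e^{-\mu s}+\alpha+\beta s,\ \ \mu>0:
&4\mu^2A_+A_-+\beta^2=0,\\[1mm]
\tau\text{ a polynomial},\ \ c=h=0:
&\deg\tau\le1\text{ or }\tau=t_0(s-s_0)^3+t_1 .
\end{array}
\end{equation}

The immersion itself also has a closed form.

\begin{prop}\label{closed}
In the setting of Lemma \ref{tau}, put $W=Y_u-\nu Y$, and let
$P\in\mathfrak{so}(3,2)$ be the value at the origin of
$\zeta\mapsto\eta(\ip W\zeta W_v-\ip{W_v}\zeta W)$. Then
\[
[Y(u,v)]=\big[e^{uX}e^{(u+v)(P-X)}Y(0,0)\big].
\]
\end{prop}

\begin{pf}
From (\ref{str}), (\ref{W}) and $\nu_v=-\rho/2$ we get
$W_v=Z+\frac12\rho Y-\nu Y_v$ and $W_{vv}=qW$. So the above endomorphism does
not depend on $v$. It sends $Y$ to $W$. Since $XY=Y_u-Y_v$, we obtain
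$Y_v=(P-X)Y+\nu Y$ along $u=0$. Finally, $Y(u,v)=e^{uX}Y(0,u+v)$.
\end{pf}

\subsection{Approaching a null orbit}

Let $\xi=\partial_u+g(v)\partial_v$ on a coordinate rectangle. Let $J$ be a
component of $\{g\neq0\}$ with an endpoint $v_0$ at which $g(v_0)=0$. Over $J$
we have adapted coordinates $(u,w)$, with $dw=-dv/g$, and we put $s=u+w$. Their
data are
\begin{equation}\label{tilde}
\tilde a=|g|^{-1/2}a,\quad \tilde b=\pm|g|^{3/2}b,\quad \tilde p=p,\quad
\tilde q=g^2q-\tfrac12gg''+\tfrac14g'^2,\quad \tilde\rho=-g\rho .
\end{equation}
By (\ref{Qconst}), $Q_2=0$ over $J$. Assume that $\rho\not\equiv0$ there, so
that Lemma \ref{tau} applies to $\tau=1/\tilde b$. Note that
$\nu=-\tau'/\tau=b_u/b$, and that $Q_2=0$ means $\nu_v=-\rho/2$.

\begin{lem}\label{end}
Put $\kappa=\frac12|g'(v_0)|$. There is $\mu\ge0$ such that $p=\mu^2$ along
$v=v_0$, and $\nu\to\mp\mu$ as $v\to v_0$ according as $s\to\pm\infty$.
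Moreover $c=\mu^2+\kappa^2$, $h=\mu^2\kappa^2$ and
\begin{equation}\label{chi2}
\chi(\lambda)=\lambda\big[(\lambda^2-(\mu+\kappa)^2)(\lambda^2-(\mu-\kappa)^2)
-\eta Q_1\big].
\end{equation}
One of the following holds.
\begin{enumerate}
\item[(i)] $\kappa>0$ and $\mu=(2n+3)\kappa$, where the integer $n\ge0$ is the
order of vanishing of $b$ at $v_0$.
\item[(ii)] $\kappa=0<\mu$, $g$ has a double zero at $v_0$, and $b$ vanishes to
infinite order there.
\item[(iii)] $\kappa=\mu=0$, $g$ has a double zero at $v_0$, $\tau$ is a cubic
polynomial, $Q_1\ne0$, and $\rho\neq0$ along $v=v_0$.
\end{enumerate}
\end{lem}

\begin{pf}
Fix $u$ and let $v\to v_0$. Then $|s|\to\infty$. Since (\ref{ode}) is invariant
under $s\mapsto-s$, we may assume $s\to+\infty$. Because $\nu_v=-\rho/2$, the
function $\nu$ extends smoothly to $v_0$. Call its limit $-\mu$. All its
derivatives with respect to $s$ tend to $0$, because $d/ds=-g\partial_v$. Hence
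$\tau^{(j)}/\tau\to\mu^j$ and $p\to\mu^2$. By (\ref{tilde}), $|\tau|\to\infty$,
so $\mu\ge0$.

By (\ref{tilde}) again, $\tilde q\to\kappa^2$, $\tilde\rho\to0$ and
$\tilde a'\tilde b'=\pm g\,a_ub_u\to0$. Thus $c=\mu^2+\kappa^2$ and
$e=(\mu^2-\kappa^2)^2$, which gives (\ref{chi2}). The first equation of
(\ref{lin}) gives $\mu^4-c\mu^2+h=0$, so $h=\mu^2\kappa^2$. Its characteristic
roots are therefore $\pm\mu,\pm\kappa$, and $\tau\sim Cs^je^{\mu s}$ with
$C\neq0$ and an integer $j\geq 0$.

Suppose $\kappa>0$. Then $|g|\asymp|v-v_0|\asymp e^{-2\kappa s}$, so
\[
|b|\asymp|v-v_0|^{\mu/(2\kappa)-3/2}\,\big|\log|v-v_0|\big|^{-j}.
\]
As $b$ is smooth, $j=0$ and the exponent is an integer $n\ge0$. This is (i).

Suppose $\kappa=0$. If $\mu>0$, then $\tau$ is as in the second line of
(\ref{constraint}) with $A_+\ne0$, and (\ref{apq}) gives
\begin{equation}\label{aasym}
\tilde a=2\mu^2(\alpha+\beta s)-4\mu\beta+O(s^2e^{-\mu s}).
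\end{equation}
Here $(\alpha,\beta)\ne(0,0)$, for otherwise $A_-=0$ and $\tilde a\equiv0$. If
$\mu=0$, then $\tau$ is a non-constant polynomial. If it is cubic, then
$\tilde a\sim-6t_0s$. If it is linear, then $|\tilde a|\asymp1/s$.

Now $a$ is a non-zero solution of $a_{vv}=qa$, so it has at most a simple zero
at $v_0$. By (\ref{tilde}), $|g|=a^2/\tilde a^2$ and
$|dv|/a^2=|ds|/\tilde a^2$. Thus $a(v_0)\ne0$ if and only if
$\int^\infty ds/\tilde a^2$ converges. There are three possibilities.
\begin{itemize}
\item $|\tilde a|\asymp s$. Then $a(v_0)\ne0$, $|v-v_0|\asymp1/s$ and
$|g|\asymp|v-v_0|^2$.
\item $|\tilde a|\asymp 1$. Then $a(v_0)=0$, $|v-v_0|\asymp1/s$ and
$|g|\asymp|v-v_0|^2$.
\item $|\tilde a|\asymp1/s$. Then $a(v_0)=0$, $|v-v_0|\asymp s^{-3}$ and
$|g|\asymp|v-v_0|^{4/3}$. This is impossible for a smooth $g$.
\end{itemize}
So $g$ has a double zero, and $|b|\asymp s^3/|\tau|$. If $\mu>0$ this gives
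(ii). If $\mu=0$, then $\tau$ is cubic, and $a$ and $b$ are non-zero at $v_0$.
Letting $s\to\infty$ in (\ref{integrals}) gives $\tilde Q_1=-288t_0^2\ne0$. This
is (iii).
\end{pf}

\subsection{Four families of examples}\label{models}

We define the following data near the line $v=0$. In the first three types we
give only $b$. For $v\ne0$ the other functions are then
\[
a=-2(b_u/b)_v/b,\qquad p=b_{uu}/b,\qquad q=a_{vv}/a .
\]

\noindent\textbf{Type $\mathbf H_n$}, for $n=0,1,2,\dots$ Here
$\xi=\partial_u-v\partial_v$, $\eta=1$, $x=ve^u$ and
\[
b=\frac{e^{3u/2}x^n}{T(x)},\qquad
T(x)=t_0+t_1x^{n+1}+t_2x^{n+2}+t_3x^{2n+3},
\]
where $t_0\neq0$, $(t_1,t_2)\ne(0,0)$ and $(2n+3)^2t_0t_3=t_1t_2$.

\medskip
\noindent\textbf{Type $\mathbf E$.} Here $\xi=\partial_u+v^2\partial_v$,
$\eta=\pm1$ and $s=u+1/v$. On the side $\pm v>0$,
\[
b=\frac{E}{v^3\big(1+(\alpha+\beta(s\pm2))E-\frac14\beta^2E^2\big)},\qquad
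E=r_\pm e^{\mp s},
\]
where $(\alpha,\beta)\ne(0,0)$ and $(r_+,r_-)\ne(0,0)$. On a side with
$r_\pm=0$ we take $p=1$, $q=0$ and $a=a_0$, where
$a_0=-2(\alpha v+\beta(1+uv))$.

\medskip
\noindent\textbf{Type $\mathbf R$.} Here $\xi=\partial_u+v^2\partial_v$,
$\eta=\pm1$ and
\[
b=\frac1{t_0(1+uv)^3+t_1v^3},\qquad t_0\ne0 .
\]

\noindent\textbf{Type $\mathbf N$.} Here $\xi=\partial_u$, $\eta=1$, $a=1$,
$b=\pm1$ and $p=q=0$.

\begin{prop}\label{exist}
These data extend smoothly across $v=0$. They define invariant solutions whose
support contains the null orbit $v=0$, with the following values.
\begin{center}
\begin{tabular}{|l|l|l|}\hline
Type&$\chi(\lambda)/\lambda$&$a(0,0)$\\ \hline\hline
$\mathbf H_n$&$(\lambda^2-(n+1)^2)(\lambda^2-(n+2)^2)-8(n+1)^2(n+2)^2t_1t_2$
&$2(n+1)^2t_1$\\ \hline
$\mathbf E$&$(\lambda^2-1)^2-8\eta\beta^2$&$-2\beta$\\ \hline
$\mathbf R$&$\lambda^4-288\eta t_0^2$&$6t_0$\\ \hline
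$\mathbf N$&$\lambda^4-b$&$1$\\ \hline
\end{tabular}
\end{center}
\end{prop}

\begin{pf}
Type $\mathbf N$ clearly satisfies (\ref{W}) and (\ref{inv}), and $X$ maps
$Y\mapsto Y_u\mapsto S\mapsto-Y_v\mapsto-Z\mapsto bY_u$. In the other types, on
each side where $b\not\equiv0$, the function $\tau=1/\tilde b$ satisfies
(\ref{constraint}). The pair $(\mu,\kappa)$ is $(n+\frac32,\frac12)$, $(1,0)$
and $(0,0)$, respectively. By Lemma \ref{tau}, (\ref{W}) and (\ref{inv}) hold
there. On a side with $r_\pm=0$ they are immediate. It remains to check
smoothness and to evaluate $Q_1$ at $v=0$ in (\ref{chi2}).

For $\mathbf H_n$, put $\psi=xT'/T=O(x^{n+1})$. Then (\ref{apq}) and
(\ref{tilde}) give
\[
a=2e^{-u/2}x^{-n}T\psi',\qquad p=(\mu-\psi)^2-x\psi',\qquad
v^2q=2\mu\psi-\psi^2-3x\psi' .
\]
The last expression is $O(x^2)$, also when $n=0$, since then $2\mu=3$. So all
the data are smooth. Write $a=e^{-u/2}A(x)$. Then $A(0)=2(n+1)^2t_1$, and
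$A'(0)=2(n+2)^2t_2$, with the extra term $-2t_1^2/t_0$ if $n=0$. Hence
\[
Q_1=2A(0)A'(0)+A(0)^3b(0,0)=8(n+1)^2(n+2)^2t_1t_2 .
\]

For $\mathbf E$, by (\ref{apq}) and (\ref{aasym}), each of $a-a_0$, $b$, $p-1$
and $q$ is $E$ times a rational function of $u,v,E$. Its denominator is a power
of $v$ times a function tending to $1$. So these functions vanish to infinite
order at $v=0$, and $Q_1=8\beta^2$.

For $\mathbf R$ one finds $a=6t_0(1+uv)+O(v^3)$ and
$q=-18t_0t_1v(1+uv)b^2$. Thus the data are smooth and $Q_1=288t_0^2$.
\end{pf}

By Proposition \ref{closed}, the first three types are parametrized by two
matrix exponentials on each side where $b\neq 0$. Type $\mathbf E$ with $r_-=0$
glues a null scroll smoothly to a solution with non-zero energy density. In
particular, unique continuation across a null orbit can fail.

\subsection{Characterization of the gluing}

\begin{thm}\label{gluing}
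Let $m$ be a point in the support of an $X$-invariant solution at which $\xi$ is
null and non-zero. After multiplying $X$ by a non-zero constant, there are null
coordinates centered at $m$ in which the solution has type $\mathbf H_n$,
$\mathbf E$, $\mathbf R$ or $\mathbf N$.
\end{thm}

\begin{pf}
Take a rectangle centered at $m$ on which $\xi=\partial_u+g(v)\partial_v$, with
$g(0)=0$ and $\rho$ bounded. By (\ref{Qconst}), $Q_1$ is constant, and $Q_2=0$
wherever $g\neq0$.

\textit{Step 1: Open sets of null orbits.} Suppose that $g\equiv0$ on an
interval and that $\rho\ne0$ at some point over it. By (\ref{inv}) the data do
not depend on $u$ there, so $Q_1=a^3b\ne0$ and $Q_2=ab^3$. Take the interval to
be maximal. By continuity $a^3b=Q_1$, and so $Q_2\neq0$, on its closure. An
endpoint inside the rectangle would be a limit of points with $g\neq0$, where
$Q_2=0$. Hence $g\equiv0$ on the whole rectangle.

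Choose $v$ and the sign of $S$ so that $a=1$. Then $b$ is constant, and
(\ref{W}) gives $p=q=0$. After rescaling $u$, $v$ and $X$, this is type
$\mathbf N$. From now on we assume that $\rho=0$ on the interior of $\{g=0\}$.

\textit{Step 2: The pieces do not accumulate.} Let $J$ be a component of
$\{g\ne0\}$ over which $\rho\not\equiv0$, with both endpoints inside the
rectangle. Then $s$ ranges over $\R$, and $\tau$ has no real zero. So case (iii)
of Lemma \ref{end} cannot occur, and $c>0$. The number $c=\frac14\tr X^2$ does
not depend on $J$. At both ends $\mu\ge3\kappa$, so $\mu^2\ge\frac9{10}c$. The
limits of $\nu$ at the two ends have opposite signs, and $\nu_v=-\rho/2$.
Therefore
\[
\Big|\int_J\rho\,dv\Big|\ge4\sqrt{9c/10}.
\]
This bounds the length of $J$ from below. So only finitely many components of
$\{g\neq0\}$ carry $\rho\not\equiv0$. Since $m$ is in the support, one of them
has $0$ as an endpoint. We apply Lemma \ref{end} to it.

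\textit{Step 3: Case (i).} Rescale $X$ and linearize $g$, so that
$\xi=\partial_u-v\partial_v$. Replacing $v$ by $-v$ if necessary, $\eta=1$. Then
$s=\log|x|$ with $x=ve^u$, and $\tau$ is a combination of $|x|^{\pm(n+3/2)}$ and
$|x|^{\pm1/2}$. By (\ref{tilde}) and (\ref{constraint}), $b$ has the form
$\mathbf H_n$ on one side of $v=0$. Here $(t_1,t_2)\neq(0,0)$ because
$a\not\equiv0$. Both $a$ and $b$ vanish to finite order at $v=0$, so
$\rho\not\equiv0$ on the other side too. There $b$ has the same form, and its
Taylor series shows that $n$ and $T$ are the same.

\textit{Step 4: Case (ii).} Rescale $X$ so that $\mu=1$. Take as coordinate $v$
a quotient of two solutions of $y''=q(0,v)y$, so that $q(0,v)\equiv0$. Along
$u=0$, (\ref{inv}) and (\ref{W}) give
\[
g'''=2q_u=-ab_v-3a_vb .
\]
The right-hand side vanishes to infinite order at $0$. Hence $1/g$ differs from
$1/(\gamma v^2)$, for some $\gamma\ne0$, by a smooth function vanishing to
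infinite order at $0$. Integrating, we get a smooth coordinate in which $g=v^2$.

On each side where $b\not\equiv0$, Lemma \ref{end} applies with the same $\mu$,
since $p=\mu^2$ on $v=0$. By (\ref{constraint}), $b$ has the form $\mathbf E$
there, for some $\alpha,\beta$. The Taylor series of $a$ at $v=0$ is then $a_0$,
so $\alpha$ and $\beta$ are the same on both sides. On a side where $b\equiv0$,
(\ref{W}) gives $p_v=q_u=0$. Thus $p=1$, and $v^4q$ is constant by (\ref{inv}).
So $q=0$ and $a$ is linear in $v$, whence $a=a_0$.

\textit{Step 5: Case (iii).} Now $\rho(m)\ne0$, so (iii) holds on both sides,
and $\nu(0,v)$ is a smooth coordinate. On each side choose the origin of $w$ so
that $\tau$ is proportional to $s^3+t$, and put $\sigma=1/w$. Along $u=0$,
\[
\nu=\frac{-3\sigma}{1+t\sigma^3},\qquad
\nu_u=\frac{\nu^2}3+\frac{2t}{81}\,\nu^5+O(\nu^6).
\]
Since $\nu_u$ is smooth across $v=0$, the constant $t$ is the same on both
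sides. Hence $\sigma$ is a smooth coordinate, and
$\xi=\partial_u+\sigma^2\partial_\sigma$. In this coordinate
$1/b=t_0((1+u\sigma)^3+t\sigma^3)$ on each side, with the same $t_0$ by
continuity. This is type $\mathbf R$.
\end{pf}

\section{Solutions with a fixed point}\label{fixed}

\begin{thm}\label{thmfixed}
The field $\xi$ has no zero in the support of an invariant solution. Thus a
Riemannian solution with a fixed point is totally umbilical, and a Lorentzian
one is ruled by light rays near that point.
\end{thm}

\begin{pf}
Suppose that $\xi$ vanishes at the origin and that the origin is in the support.

In the Riemannian case $g=\bar f$ and $f=\gamma z^k+\cdots$ is holomorphic, with
$\gamma\ne0$ and $k\ge1$. By Lemma \ref{ruled}, $a$ has a lowest non-zero
homogeneous Taylor term. By (\ref{W}), this term has degree at most one in
$\bar z$. Let $z^i\bar z^j$, with $j\in\{0,1\}$, be its monomial with the
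largest $i$. The coefficient of $z^{i+k-1}\bar z^j$ in the first equation of
(\ref{inv}) gives
\[
\gamma\big(i+\tfrac{3k}2\big)=0\ \text{ if }k\ge2,\qquad
\gamma\big(i+\tfrac32\big)+\bar\gamma\big(j-\tfrac12\big)=0\ \text{ if }k=1 .
\]
Both are impossible.

In the Lorentzian case $f(0)=g(0)=0$, so $f^4Q_1=g^4Q_2=0$ on a rectangle. There
is a regular point with $\rho\ne0$. Otherwise we would have, say, $g\equiv0$ and
$f\rho\ne0$ on an open set, and then $Q_1\neq0$ there, as in Step 1 above. Let
$I\times J$ be the component of $\{fg\neq0\}$ containing this point. The
interval $I$ has an endpoint $u_0$ with $f(u_0)=0$, and $J$ has an endpoint
$v_0$ with $g(v_0)=0$.

Normalize $f$ to $1$ on $I$ and apply Lemma \ref{end} along $I\times\{v_0\}$.
In the original coordinates,
\[
f^2p-\tfrac12ff''+\tfrac14f'^2=\mu^2\quad\text{on } I\times\{v_0\}.
\]
Letting $u\to u_0$ gives $\mu=\frac12|f'(u_0)|$. Since $\mu\ge3\kappa$, we get
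$|f'(u_0)|\ge3|g'(v_0)|$. Interchanging $u$ and $v$ gives
$|g'(v_0)|\ge3|f'(u_0)|$. So $\mu=\kappa=0$. This is case (iii), in which
$Q_1\neq0$, a contradiction.
\end{pf}

\section{Groups that admit glued solutions}\label{groups}

A \emph{null helix} of $X$ is an orbit $[e^{tX}y]$ in $\Ein$ that is a null
curve but does not lie in a light ray. Equivalently, $\ip yy=\ip{Xy}{Xy}=0$ and
$y,Xy,X^2y$ are linearly independent. By (\ref{str}) and (\ref{XY}), the orbit
$v=0$ in Subsection \ref{models} is a null helix exactly when $a(0,0)\ne0$.

\begin{lem}\label{helix}
If $[y]$ lies on a null helix of $X$, then $y,Xy,\dots,X^4y$ is a basis of
$\R^{3,2}$. The pair $(X,[y])$ is determined up to congruence by the
characteristic polynomial of $X$.
\end{lem}

\begin{pf}
Put $m_j=\ip{X^jy}y$. Then $m_j=0$ for odd $j$, and $m_0=m_2=0$. The vector
$X^2y$ is orthogonal to the null plane spanned by $y$ and $Xy$, and does not lie
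in it. So it is space-like, and we can scale $y$ to have $m_4=1$. The Gram
matrix $((-1)^im_{i+j})_{0\le i,j\le4}$ is anti-triangular and invertible. By
the Cayley--Hamilton theorem, this matrix and the matrix of $X$ in the same
basis depend only on the characteristic polynomial.
\end{pf}

\begin{thm}\label{thmgroups}
There is an $X$-invariant solution with a singular point in its support if and
only if one of the following holds.
\begin{enumerate}
\item[(a)] $X$ has a null helix, $X$ is not nilpotent, and $\tr X^2\ge0$.
\item[(b)] $X$ is diagonalizable with eigenvalues $r,r,0,-r,-r$, for some $r>0$.
\end{enumerate}
In case (a), each null helix lies on solutions of every type $\mathbf H_n$ if
$\tr X^2>0$, and of types $\mathbf R$ and $\mathbf N$ if $\tr X^2=0$.
\end{thm}

\begin{pf}
Assume (a), and write $\chi=\lambda(\lambda^4-2c\lambda^2+\delta)$, where
$c=\frac14\tr X^2$. Use Proposition \ref{exist} and rescale the generator. For
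each $n$, type $\mathbf H_n$ with $t_1\ne0$ realizes every such polynomial with
$c>0$, because $t_2$ is arbitrary. Types $\mathbf R$ and $\mathbf N$ realize
every one with $c=0$ and $\delta\ne0$. In all these examples the orbit $v=0$ is
a null helix. By Lemma \ref{helix}, a congruence carries the example to the
given $X$ and the given helix.

Next consider type $\mathbf E$ with $\beta=0$. Differentiating (\ref{XY}), we
find at $v=0$
\begin{gather*}
XY=Y_u,\qquad XY_u=Y,\qquad XY_v=Z-Y,\\
XZ=Y_v-Y_u-2\alpha S,\qquad XS=-2\eta\alpha Y .
\end{gather*}
So $X(X^2-1)$ kills $Y$, $Y_u$ and $S$, and sends $Y_v$ to
$(4\eta\alpha^2-2)Y$. For $\eta=1$ and $\alpha^2=\frac12$ it vanishes
identically, and $X$ satisfies (b) with $r=1$.

A skew map with $\chi=\lambda(\lambda^2-r^2)^2$ has two totally null generalized
eigenspaces in duality. It is determined up to conjugacy by its restriction to
one of them, which is either scalar or a Jordan block. So there are exactly two
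conjugacy classes, and (b) describes one of them. This proves that (b) is
sufficient. By the first paragraph, some map with this polynomial has a null
helix. By Lemma \ref{helix}, it lies in the other class.

Conversely, suppose that such a solution exists. By Theorems \ref{gluing} and
\ref{thmfixed} it has one of the four types, so $\tr X^2\ge0$ and $X$ is not
nilpotent. If $a(0,0)\neq0$, then (a) holds. If the type is $\mathbf E$ with
$\beta=0$, then (a) or (b) holds by the preceding paragraph. If the type is
$\mathbf H_n$ with $t_1=0$, then $X$ has five distinct real eigenvalues, and so
is determined up to conjugacy by $\chi$. It is then conjugate to the generator
of an example with $t_1\neq0$ and $t_2=0$, so (a) holds.
\end{pf}

\begin{cor}\label{dichotomy}
If $X$ satisfies neither (a) nor (b), then every $X$-invariant solution either
has empty support or has no singular point.
\end{cor}

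\begin{pf}
The support is closed and consists of regular points. It is also open, because
the solutions of (\ref{ode}) are analytic.
\end{pf}

\section{Solutions invariant under isometries of $\Ltres$}\label{isom}

In $\Ltres$, with metric $dx^2+dy^2-dz^2$, the \emph{hyperbolic screw motions}
of pitch $\ell\ne0$ are generated by
$X_\ell=\ell\,\partial_x+z\,\partial_y+y\,\partial_z$. Their null orbits are the
helices on the cylinder $y^2-z^2=\ell^2$.

\begin{thm}\label{thmisom}
Let $X$ be a Killing field of $\Ltres$.
\begin{enumerate}
\item Suppose that $X$ is not isometrically congruent to a multiple of some
$X_\ell$, $\ell\ne0$. Then every $X$-invariant solution is totally umbilical, or
is locally ruled by light rays, or has only non-null orbits.
\item Each null orbit of $X_\ell$ lies on invariant solutions of type
$\mathbf H_n$, for every $n\geq0$, and of type $\mathbf E$. No other type
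occurs. Along the null orbit, the mean curvature satisfies
\[
|\ell H|=\frac{(n+1)(n+2)}{(n+1)^2+(n+2)^2}\ \text{ for type }\mathbf H_n,
\qquad |\ell H|=\frac12\ \text{ for type }\mathbf E .
\]
\end{enumerate}
\end{thm}

\begin{pf}
Let $L\in\mathfrak{so}(2,1)$ be the linear part of $X$. Then
$\chi=\lambda^2\det(\lambda-L)$, so $0$ is at least a triple root and (b) fails.
If $L$ is zero or parabolic, $X$ is nilpotent. If $L$ is elliptic, $\tr X^2<0$.
If $L$ is hyperbolic, $X$ is congruent to a multiple of some $X_\ell$, possibly
with $\ell=0$. But $X_0$ has rank two, so it has no null helix, by Lemma
\ref{helix}. Corollary \ref{dichotomy} and Lemma \ref{ruled} now prove the first
part.

For $X_\ell$ we have $\chi=\lambda^3(\lambda^2-1)$ and $\tr X_\ell^2=2$. This
excludes $\mathbf R$ and $\mathbf N$, and Theorem \ref{thmgroups} provides every
$\mathbf H_n$. Type $\mathbf E$ with $\eta=1$ and $\beta^2=\frac18$ has
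$\chi=\lambda^3(\lambda^2-2)$ and contains a null helix. After rescaling, Lemma
\ref{helix} shows that it occurs as well.

Write $\xi=\partial_u+g\partial_v$ for the field induced by $X_\ell$, and put
$k=-g'(0)$. For type $\mathbf E$, $k=0$. For type $\mathbf H_n$, $X_\ell$ is $k$
times the model generator, and comparing traces gives
$k^{-2}=(n+1)^2+(n+2)^2$. As $\xi$ is a Killing field of the surface,
$\nabla_\xi\xi=k\xi$ along $v=0$. Let $\zeta$ be the null tangent vector with
$\ip\xi\zeta=1$, let $\mathbf n$ be the unit normal, and put
$\omega=\mathrm{II}(\xi,\xi)$. The skew map $L$ is the derivative of $X_\ell$,
and $\mathrm{II}(\xi,\zeta)=H$. Hence
\[
L\xi=k\xi+\omega\mathbf n,\qquad L\zeta=-k\zeta+H\mathbf n,\qquad
L\mathbf n=-H\xi-\omega\zeta .
\]
It follows that $2=\tr L^2=2k^2-4\omega H$ and
$\omega^2=\ip{L\xi}{L\xi}=y^2-z^2=\ell^2$. So $|\ell H|=\frac12(1-k^2)$, which
gives the stated values.
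\end{pf}

We end by returning to rotations. Their generators have rank two. In adapted
coordinates, the Pfaffian of $\ip{D\cdot}{\cdot}$ on $Y,Y_u,Y_v,S$ is
$\pm(a-\theta b)$, so $a=\theta b$. Regular points are dense, since a rotation
is null or zero only on its axis or on degenerate planes. Thus a rotational
solution with empty support is totally umbilical. By Theorem \ref{thmisom},
every other rotational solution has only non-null orbits. This recovers the
rigidity theorem of \cite[Section 8]{BCO}. For those solutions $p=q$, and
(\ref{ode}) reduces to the elastica equation
\[
a''=\big(\tfrac c2-\theta a^2\big)a .
\]

For parabolic rotations $c=0$, and two statements in \cite[Section 9]{BCO} (we
refer to the arXiv version) need correction. In the coordinates used there, the
metric is $-2\,dx\,dy+dz^2$.
\begin{itemize}
\item The orbit space carries the metric $-2\,dx\,dy/y^2=2\,dx\,d(1/y)$, which
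is flat. So the generating curves are free elasticae of the flat Lorentzian
plane, not of the anti de Sitter plane.
\item An invariant Lorentzian surface can cross the plane $y=0$, as the
hyperboloid $z^2-2xy=1$ does. By the preceding paragraph, a solution that does
so is totally umbilical.
\end{itemize}

\end{document}
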